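\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\sslash}{/\mkern-6mu/}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathbb L}
\newcommand{\Lgr}{\mathbb L_0^{\mathrm{gr}}}
\newcommand{\Aone}{{\mathbb A^1}}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\SpX}{\operatorname{Sp}(\mathcal X)}
\newcommand{\Spc}{\operatorname{Spc}(k)}
\newcommand{\SH}{\operatorname{SH}^{S^1}\!(k)}
\newcommand{\cpl}[1]{{#1}^{\wedge}_{p}}
\newcommand{\cov}[1]{\langle #1\rangle}
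\newcommand{\Zt}{\widetilde{\mathbb Z}}
\newcommand{\Loop}{\Omega^\infty}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A $p$-adic Whitehead tower for nilpotent motivic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mattis's theorem on the $p$-completed homotopy groups of nilpotent motivic spaces. These groups fit into short exact sequences
$0\to\LL_0\pi_n(X)\to\pi_n^p(X)\to\LL_1\pi_{n-1}(X)\to0$,
and they detect $p$-equivalences. We obtain them from the integral chains on a variant of the Whitehead tower, so that the unstable sequence becomes an instance of the stable one. The proof stays inside the Nisnevich topos, and the detection statement no longer requires abelian fundamental groups.
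\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. The effect of $p$-completion on the homotopy groups of a nilpotent anima was determined by Bousfield and Kan \cite[VI.5.1]{BK}. Their answer uses the functors $L_0=\Ext(\Z/p^\infty,-)$ and $L_1=\Hom(\Z/p^\infty,-)$, suitably extended to nilpotent groups.

\begin{thm}[Bousfield--Kan]
A pointed nilpotent anima $X$ has natural short exact sequences
\[
0\to L_0\pi_n(X)\to\pi_n(\cpl X)\to L_1\pi_{n-1}(X)\to0\qquad(n\ge1).
\]
\end{thm}

Now fix a perfect field $k$, of any characteristic. We denote by $\Spc$ and $\SH$ the $\infty$-categories of $\Aone$-invariant Nisnevich sheaves of anima and of spectra on smooth $k$-schemes. A map $f$ in $\SH$ is a \emph{$p$-equivalence} if $f\sslash p$ is an equivalence. A map $f$ in $\Spc$ is a \emph{$p$-equivalence} if $\Sigma^\infty_+f$ is one in $\SH$.

The limit $\cpl E=\lim_rE\sslash p^r$ need not preserve connectivity of sheaves. Mattis \cite[Theorem 1.2]{Mat} found that the Bousfield--Kan sequence survives once the t-structure is changed. The aim of this paper is a simpler proof of his theorem, which we state in a slightly stronger form.

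\begin{thm}\label{thm:main}
The category $\Spc$ has a localization $\cpl{(-)}$ that inverts exactly the $p$-equivalences.

The objects $E\in\SH$ with $E\sslash p$ connective form the connective part of a t-structure, the $p$-adic t-structure. Let $\SH^{p\heartsuit}$ be its heart, $\pi^p_n$ its homotopy objects, and $\LL_i\colon\SH^\heartsuit\to\SH^{p\heartsuit}$ the restriction of $\pi_i^p$.

There are functors $\pi_n^p\colon\Spc_*\to\SH^{p\heartsuit}$ for $n\ge2$, and a functor $\pi_1^p$ from $\Spc_*$ to sheaves of groups. The following statements hold.
\begin{enumerate}[label=(\arabic*),itemsep=0em]
\item The subcategory $\SH^p_{\ge\infty}=\bigcap_n\SH^p_{\ge n}$ is nonzero, and completion induces an equivalence
\[
\SH/\SH^p_{\ge\infty}\cong\cpl{(\SH)}.
\]
\item A map $f$ in $\SH$ is a $p$-equivalence if and only if all $\pi_n^p(f)$ are isomorphisms. In particular, a map $f$ in $\SH^\heartsuit$ is a $p$-equivalence if and only if all $\LL_i(f)$ are isomorphisms.
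\item The $p$-adic heart consists of the $p$-complete $E\in\SH_{\le0}$ such that $E\sslash p$ is connective and $\pi_0(E)$ receives no nonzero map from a $p$-divisible object of $\SH^\heartsuit$.
\item For $E\in\SH$ and $n\in\Z$ there is a natural short exact sequence
\[
0\to\LL_0\pi_n(E)\to\pi_n^p(\cpl E)\to\LL_1\pi_{n-1}(E)\to0.
\]
\item A map $f$ of pointed nilpotent motivic spaces is a $p$-equivalence if and only if $\pi_n^p(f)$ is an isomorphism for all $n\ge1$.
\item For a pointed nilpotent motivic space $X$ and $n\ge2$ there is a natural short exact sequence in $\SH^{p\heartsuit}$
\[
0\to\LL_0\pi_n(X)\to\pi_n^p(X)\to\LL_1\pi_{n-1}(X)\to0.
\]
For $n=1$ it takes the form $\Lgr\pi_1(X)\cong\pi_1^p(X)$. Here $\LL_1\pi_1(X)$ and $\Lgr\pi_1(X)$ refer to the extensions of $\LL_1$ and $\pi_0\LL_0$ to nonabelian sheaves given in Definition~\ref{def:motivic}.
\end{enumerate}
\end{thm}

\begin{proof}
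The localization is constructed in Section~\ref{sec:completion}, the t-structure in Section~\ref{sec:tstructure}, and the functors $\pi_n^p$ in Definition~\ref{def:motivic}. Statements (1)--(3) are Proposition~\ref{prop:stable}, (4) is Proposition~\ref{prop:stable-ses}, (5) is Theorem~\ref{thm:motivic-detect}, and (6) is Theorem~\ref{thm:motivic-ses} together with Lemma~\ref{lem:degree-one}.
\end{proof}

\begin{rmk}
In \cite{Mat}, the ``if'' direction of (5) assumes abelian fundamental groups, and the general case is left open \cite[Remark 5.53]{Mat}.
\end{rmk}

Mattis defines $\pi_n^p(X)$ by regarding $X$ as a Zariski sheaf and embedding it into a pro-Zariski topos, where completion is computed on sections. Most of his proof serves to build that topos and to bring the classical sequence back from it. This takes Gersten injectivity, a comparison of $p$-adic hearts, a comparison of Zariski with Nisnevich completions, and the convergence of completed Postnikov towers.

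Our proof uses none of these. It starts from the observation that $\LL_1A$ depends only on the largest $p$-divisible $p$-power torsion subsheaf $P(A)\subset A$, and that $\LL_0A$ depends only on $A/P(A)$. Let $X\cov n\to X$ be the cover that keeps $\pi_i(X)$ for $i\ge n$, keeps $P(\pi_{n-1}X)$ in degree $n-1$, and has no lower homotopy. For nilpotent $X$ our definition reads
\[
\pi_n^p(X)=\pi_n^p\bigl(\Zt[X\cov n]\bigr)\qquad(n\ge2),
\]
where $\Zt[-]$ denotes the Nisnevich sheaf of reduced integral chains. The Hurewicz map $\pi_n(X)\to H_n(X\cov n)$ is surjective with $p$-divisible kernel. Therefore (6) is the stable sequence for $\Zt[X\cov n]$. The same Hurewicz map shows that the layers of the tower $(X\cov n)_{n\ge2}$ are infinite loop sheaves, which leads to (5).

Two complements follow the proof and are not used in it. Proposition~\ref{prop:completion} shows that $\pi_n^p$ takes the same value on a nilpotent $X$ as on its completion among connected motivic spaces. Proposition~\ref{prop:comparison} shows that our groups agree with those of \cite{Mat} on nilpotent motivic spaces.

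The closest earlier work is \cite{Mat} itself. We quote none of its results in the proof of Theorem~\ref{thm:main}, but we reuse some of its arguments. The $p$-adic t-structure is due to Mattis, and the formal parts of Section~\ref{sec:tstructure} follow \cite[Section 2]{Mat}. Lemma~\ref{lem:good} is the inductive step of his computation of completions \cite[Proposition 3.20 and Theorem 5.31]{Mat}, which goes back to \cite{BK}. That computation was developed further in \cite{MatFrac,MatEt,BEM}, and \cite{BEM} also avoids infinite limits by working with truncated objects. We know of no other proof of (5) and (6). The passage to torsion objects in Lemma~\ref{lem:key} is standard \cite{DG}, and amounts to viewing the $p$-adic t-structure as a tilt in the sense of \cite{HRS}. The integral Whitehead theorem for nilpotent spaces is due to Dror \cite{Dror}, and its motivic form to Asok, Bachmann and Hopkins \cite{ABH}.

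\subsection*{Outline}
Section~\ref{sec:stable} proves the stable statements and describes $\LL_0$ and $\LL_1$ in terms of $P$. Section~\ref{sec:sheaves} constructs the tower and proves the analogs of (5) and (6) for Nisnevich sheaves. Section~\ref{sec:motivic} adds $\Aone$-invariance. Appendix~\ref{sec:appendix} contains what we need about ordinary groups and anima.

\subsection*{Notation}
Let $\X$ be the $\infty$-topos of Nisnevich sheaves of anima on quasi-compact smooth $k$-schemes, and $\SpX$ the category of sheaves of spectra. We write $L_\Aone$ for the left adjoints of $\Spc\subset\X$ and $\SH\subset\SpX$, and $E\sslash p^r$ for the cofiber of $p^r\colon E\to E$. An object is \emph{$n$-connective} if its homotopy vanishes in degrees below $n$. The $n$-connective cover is $\tau_{\ge n}$, so $\tau_{\ge1}$ of a pointed sheaf is its base component. For pointed $W\in\X$, the reduced chains $\Zt[W]\in\SpX$ have the reduced homology sheaves of $W$ as homotopy sheaves, and there is a Hurewicz map $W\to\Loop\Zt[W]$.

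\subsection*{Conventions}
All sheaves are Nisnevich sheaves. Stalks are taken at henselizations of smooth schemes. They are jointly conservative \cite[Proposition A.3]{BH}, and they commute with colimits, finite limits, homotopy and homology.

A sheaf of groups $G$ is \emph{strongly $\Aone$-invariant} if $BG$ is $\Aone$-invariant. An abelian sheaf $A$ is \emph{strictly $\Aone$-invariant} if all $K(A,n)$ are $\Aone$-invariant. Following \cite[Definition 3.3.1]{AFH}, a pointed motivic space is \emph{nilpotent} if it is connected and each $\pi_n$, $n\ge1$, has a finite filtration by $\pi_1$-stable normal subsheaves whose quotients are strictly $\Aone$-invariant with trivial action. We use four foundational results.
\begin{enumerate}[label=(M\arabic*),itemsep=0em]
\item\label{M1} The subcategory $\SH\subset\SpX$ is closed under limits, colimits and truncations. Its heart consists of the strictly $\Aone$-invariant sheaves, which are therefore closed under kernels, extensions and colimits \cite[Section 6]{Mor05}.
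\item\label{M2} The sheaves $\pi_n(X)$, $n\ge1$, of a pointed motivic space are strongly $\Aone$-invariant. Abelian strongly $\Aone$-invariant sheaves are strictly $\Aone$-invariant \cite[Theorems 5.46 and 6.1]{Mor12}.
\item\label{M3} The functor $L_\Aone$ preserves connected sheaves \cite[\S2, Corollary 3.22]{MV}.
\item\label{M4} The Postnikov tower of a nilpotent motivic space refines to a tower $(X_j)$ with $X_0=*$ and $X_{j+1}=\fib(X_j\to K(A_j,n_j))$. Here $A_j$ is strictly $\Aone$-invariant, $n_j\ge2$, and $n_j\to\infty$ \cite[Theorem 3.3.13]{AFH}.
\end{enumerate}
The classical results \ref{B1}--\ref{B3} that we take from \cite{BK} are stated in Section~\ref{sec:anima}.

\section{Stable \texorpdfstring{$p$}{p}-Completion}\label{sec:stable}

\subsection{Pr\"ufer Sheaves}

\begin{defn}
We call a group \emph{Pr\"ufer} if it is abelian, $p$-divisible and $p$-power torsion. Equivalently, it is a direct sum of copies of $\Z/p^\infty$. A sheaf of groups is \emph{Pr\"ufer} if its stalks are. For a sheaf of groups $G$, let $P(G)$ be the smallest normal subsheaf containing all Pr\"ufer subsheaves, and put $\overline G=G/P(G)$.
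\end{defn}

Quotients of Pr\"ufer sheaves are Pr\"ufer, so $P(G)$ and $\overline G$ are functorial in $G$. We never assume that $P$ commutes with stalks.

\begin{lem}\label{lem:P}
Let $G$ be a sheaf of groups with nilpotent stalks. Then $P(G)$ is Pr\"ufer. If $G\to H$ is an epimorphism with Pr\"ufer kernel, then $P(G)$ is the preimage of $P(H)$, so that $\overline G\cong\overline H$. In particular, $P(\overline G)$ is trivial.
\end{lem}
\begin{proof}
Each stalk of $P(G)$ is generated by Pr\"ufer subgroups, so it is Pr\"ufer by Lemma~\ref{lem:groups}(1). The preimage of $P(H)$ contains $P(G)$. It is an extension of Pr\"ufer sheaves, hence Pr\"ufer by the same lemma, and so it equals $P(G)$. For the last claim take $H=\overline G$.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-adic t-structure}\label{sec:tstructure}

Let $\D$ be $\SpX$ or $\SH$. The standard t-structure on $\D$ is accessible, and its homotopy sheaves are jointly conservative and commute with filtered colimits.

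Call $E\in\D$ \emph{$p$-acyclic} if $E\sslash p=0$, that is, if all $\pi_j(E)$ are uniquely $p$-divisible. The fiber of $E\to\cpl E$ is $\lim(\cdots\xrightarrow pE\xrightarrow pE)$, which is $p$-acyclic. The mapping spectra between a $p$-acyclic object and any $E\sslash p^r$ vanish in both directions. Hence $E\mapsto\cpl E$ is the localization whose kernel consists of the $p$-acyclic objects. In particular, $E$ is $p$-complete if and only if every map from a $p$-acyclic object to $E$ is zero.

Put $\D^p_{\ge n}=\{E\mid E\sslash p\in\D_{\ge n}\}$. The long exact sequence gives
\begin{equation}\label{eq:conn}
E\in\D^p_{\ge n}\iff
\begin{cases}
\pi_{n-1}(E)\text{ is $p$-divisible, and}\\
\pi_j(E)\text{ is uniquely $p$-divisible for }j<n-1.
\end{cases}
\end{equation}
The category $\D^p_{\ge0}$ is the preimage of $\D_{\ge0}$ under a colimit-preserving functor. It is thus presentable and closed under colimits and extensions. By \cite[Proposition 1.4.4.11]{HA} it is the connective part of a t-structure, the \emph{$p$-adic t-structure}. For $A\in\D^\heartsuit$ we write $\LL_iA=\pi_i^p(A)$.

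\begin{prop}\label{prop:stable}
\leavevmode
\begin{enumerate}[label=(\arabic*),itemsep=0em]
\item The category $\D^p_{\ge\infty}$ consists of the $p$-acyclic objects. It is nonzero, and $\D/\D^p_{\ge\infty}\cong\cpl\D$.
\item A map $f$ in $\D$ is a $p$-equivalence if and only if all $\pi_n^p(f)$ are isomorphisms.
\item An object $E$ lies in $\D^p_{\le0}$ if and only if it is $p$-complete, lies in $\D_{\le0}$, and $\Hom(B,\pi_0E)=0$ for all $p$-divisible $B\in\D^\heartsuit$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The first claim holds because $\bigcap_n\D_{\ge n}=0$. The constant sheaf $\Z[1/p]$ is a nonzero example. The Verdier quotient by the kernel of an exact localization is its category of local objects.

(2) Since $\D_{\ge n}\subset\D^p_{\ge n}$, we have $\D^p_{\le n}\subset\D_{\le n}$ and hence $\bigcap_n\D^p_{\le n}=0$. So all $\pi_n^p(\cofib f)$ vanish if and only if $\cofib f\in\D^p_{\ge\infty}$. Now use (1).

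(3) The three conditions are necessary, because $\D^p_{\ge1}$ contains the $p$-acyclic objects, the category $\D_{\ge1}$, and the $p$-divisible objects of $\D^\heartsuit$. Conversely, assume them and let $F\in\D^p_{\ge1}$. By \eqref{eq:conn}, $\tau_{\le-1}F$ is $p$-acyclic and $\pi_0F$ is $p$-divisible. Thus
\[
\Map(F,E)\cong\Map(\tau_{\ge0}F,E)\cong\Hom(\pi_0F,\pi_0E)=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:key}
If $E\in\D_{\le0}$ and $P(\pi_0E)=0$, then $\cpl E\in\D^p_{\le0}$.
\end{lem}
\begin{proof}
Let $F\in\D^p_{\ge1}$, and put $F'=\fib(F\to F[1/p])\cong\colim_r\Sigma^{-1}F\sslash p^r$. The map $F'\to F$ is a $p$-equivalence, and the homotopy sheaves of $F'$ are $p$-power torsion. By \eqref{eq:conn}, $F'$ is connective and $\pi_0F'$ is Pr\"ufer. The colimit formula shows that all maps from $F'$ to $p$-acyclic objects vanish. Therefore
\[
\Map(F,\cpl E)\cong\Map(F',\cpl E)\cong\Map(F',E)\cong\Hom(\pi_0F',\pi_0E)=0.\qedhere
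\]
\end{proof}

\begin{prop}\label{prop:stable-ses}
We have $\LL_i=0$ for $i\ne0,1$. For $E\in\D$ we have $\pi_n^p(E)\cong\pi_n^p(\cpl E)$, and there is a natural short exact sequence
\[
0\to\LL_0\pi_n(E)\to\pi_n^p(E)\to\LL_1\pi_{n-1}(E)\to0.
\]
\end{prop}
\begin{proof}
The isomorphism is Proposition~\ref{prop:stable}(2). The functor $\pi_i^p$ vanishes on $\D_{\ge m}$ for $i<m$. By Lemma~\ref{lem:key} it vanishes on $\D_{\le m}$ for $i>m+1$. This proves the first claim, and it shows that
\[
0\to\pi_n^p(\tau_{\ge n}E)\to\pi_n^p(E)\to\pi_n^p(\tau_{\le n-1}E)\to0
\]
is exact. By the same vanishing, the maps $\tau_{\ge n}E\to\Sigma^n\pi_nE$ and $\Sigma^{n-1}\pi_{n-1}E\to\tau_{\le n-1}E$ induce isomorphisms on $\pi_n^p$.
\end{proof}

\begin{cor}\label{cor:Li}
In $\SpX$, the functor $\LL_0$ inverts epimorphisms with Pr\"ufer kernel. For every abelian sheaf $A$ there are natural isomorphisms
\[
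\LL_1P(A)\cong\LL_1A,\qquad\LL_0A\cong\cpl{(\overline A)}.
\]
\end{cor}
\begin{proof}
By \eqref{eq:conn}, $\LL_0$ vanishes on Pr\"ufer sheaves. By Lemmas~\ref{lem:P} and~\ref{lem:key}, $\cpl{(\overline A)}$ lies in the $p$-adic heart, so $\LL_0\overline A=\cpl{(\overline A)}$ and $\LL_1\overline A=0$. All claims now follow from the long exact sequence for the $\LL_i$.
\end{proof}

\begin{lem}\label{lem:exact}
The inclusion $\SH\subset\SpX$ is t-exact for the $p$-adic t-structures. Hence $\pi_n^p$ and $\LL_i$ of an $\Aone$-invariant object can be computed in either category.
\end{lem}
\begin{proof}
By \ref{M1} the inclusion is t-exact for the standard t-structures. So both it and its left adjoint $L_\Aone$ preserve connective objects. Both commute with $(-)\sslash p$, so both are right t-exact for the $p$-adic t-structures. By adjunction the inclusion is also left t-exact.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic Whitehead Tower of a Sheaf}\label{sec:sheaves}

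In this section $\D=\SpX$. A pointed sheaf is \emph{stalkwise nilpotent} if its stalks are (connected) nilpotent anima. A map of anima is an \emph{$\Fp$-equivalence} if it induces an isomorphism on $\Fp$-homology. A map of sheaves is an \emph{$\Fp$-equivalence} if its stalks are.

\begin{defn}\label{def:cover}
For a pointed sheaf $X$ and $n\ge2$, put
\[
X\cov n=\tau_{\ge n-1}X\times_{K(\pi_{n-1}X,\,n-1)}K(P(\pi_{n-1}X),n-1)
\]
and
\[
\varpi_n(X)=\pi_n^p\bigl(\Zt[X\cov n]\bigr)\in\SpX^{p\heartsuit}.
\]
We also put $X\cov1=\tau_{\ge1}X$.
\end{defn}

These constructions are functorial. For $n\ge2$ the sheaf $X\cov n$ is $(n-1)$-connective. The map $X\cov n\to X$ identifies $\pi_{n-1}(X\cov n)$ with $P(\pi_{n-1}X)$ and is an isomorphism on all higher homotopy sheaves. If $X$ is stalkwise nilpotent, then so is $X\cov n$.

\subsection{A Short Exact Sequence for Nisnevich Sheaves}

\begin{lem}\label{lem:hurewicz}
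Let $X$ be stalkwise nilpotent and $n\ge2$. Then $\Zt[X\cov n]$ is $(n-1)$-connective, and $H_{n-1}(X\cov n)=P(\pi_{n-1}X)$. The Hurewicz map $\pi_n(X)\to H_n(X\cov n)$ is an epimorphism with Pr\"ufer kernel.
\end{lem}
\begin{proof}
Let $W$ be a stalk of $X\cov n$. It is nilpotent and $(n-1)$-connective, and $B=\pi_{n-1}W$ is Pr\"ufer by Lemma~\ref{lem:P}. The first two claims are the Hurewicz theorem. Put $M=\pi_nW$ and $K=K(B,n-1)$. The Serre spectral sequence of $\tau_{\ge n}W\to W\to K$ gives an exact sequence
\[
H_{n+1}(K)\to M_{\pi_1W}\to H_n(W)\to H_n(K)\to0.
\]

The reduced homology of $K$ is $p$-power torsion, since $B$ is a filtered union of finite $p$-groups. Write $B=\Lambda[1/p]/\Lambda$ with $\Lambda$ free abelian. The Bockstein $K\to K(\Lambda,n)$ has the $\Fp$-acyclic fiber $K(\Lambda[1/p],n-1)$. Hence
\[
H_{n+1}(K;\Fp)\cong H_{n+1}(K(\Lambda,n);\Fp)=0,
\]
where we use that $H_{n+1}(K(\Lambda,n))=0$ and that $\Lambda$ is torsion-free. By universal coefficients, $H_{n+1}(K)$ is $p$-divisible and $H_n(K)$ has no $p$-torsion. Thus $H_{n+1}(K)$ is Pr\"ufer and $H_n(K)=0$.

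It remains to see that $M\to M_{\pi_1W}$ has Pr\"ufer kernel. Only $n=2$ needs an argument. In that case the kernel is $JM$, where $J\subset\Z[B]$ is the augmentation ideal. By nilpotence $J^iM=0$ for large $i$. For $i\ge1$ the group $J^iM/J^{i+1}M$ is a quotient of $J/J^2\otimes(J^{i-1}M/J^iM)$. It is Pr\"ufer because $J/J^2\cong B$ is. So $JM$ is Pr\"ufer.
\end{proof}

\begin{thm}\label{thm:sheaf-ses}
For stalkwise nilpotent $X$ and $n\ge2$ there is a natural short exact sequence in $\SpX^{p\heartsuit}$
\[
0\to\LL_0\pi_n(X)\to\varpi_n(X)\to\LL_1P(\pi_{n-1}X)\to0.
\]
If $\pi_{n-1}(X)$ is abelian, the last term is $\LL_1\pi_{n-1}(X)$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:stable-ses} to $\Zt[X\cov n]$. Lemma~\ref{lem:hurewicz} and Corollary~\ref{cor:Li} identify the outer terms.
\end{proof}

\subsection{Detection of \texorpdfstring{$\Fp$}{Fp}-Equivalences}

We first describe the layers of the tower. Put $Q_1(X)=B\overline{\pi_1X}$. For $n\ge2$ put
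\[
E_n(X)=\cofib\bigl(\Sigma^nP(H_n(X\cov n))\to\tau_{\le n}\Zt[X\cov n]\bigr),\qquad Q_n(X)=\Loop E_n(X).
\]
There are natural maps $X\cov n\to Q_n(X)$. For $n=1$ the map comes from truncation, and for $n\ge2$ from the Hurewicz map.

\begin{lem}\label{lem:layers}
For stalkwise nilpotent $X$ there are natural fiber sequences
\[
X\cov{n+1}\to X\cov n\to Q_n(X)\qquad(n\ge1)
\]
and natural equivalences $\cpl{E_n(X)}\cong\Sigma^n\varpi_n(X)$ for $n\ge2$.
\end{lem}
\begin{proof}
The sheaf $Q_n(X)$ is $n$-truncated. The map $X\cov n\to Q_n(X)$ is an isomorphism on $\pi_i$ for $i<n$, and on $\pi_n$ it is the projection $\pi_nX\to\overline{\pi_nX}$. This is clear for $n=1$, and follows from Lemmas~\ref{lem:hurewicz} and~\ref{lem:P} for $n\ge2$. So its fiber $F$ is $n$-connective, with $\pi_nF=P(\pi_nX)$ and $\pi_iF=\pi_iX$ for $i>n$. The natural maps $F\leftarrow F\cov{n+1}\to X\cov{n+1}$ are therefore equivalences.

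Let $n\ge2$. The object $\cpl{E_n(X)}$ lies in $\D^p_{\ge n}$ by \eqref{eq:conn} and in $\D^p_{\le n}$ by Lemma~\ref{lem:key}. So it equals $\Sigma^n\pi_n^p(E_n(X))$. The fiber of $\Zt[X\cov n]\to E_n(X)$ is $n$-connective with Pr\"ufer $\pi_n$, so it lies in $\D^p_{\ge n+1}$. Hence $\varpi_n(X)\cong\pi_n^p(E_n(X))$.
\end{proof}

\begin{lem}\label{lem:covers}
If $f\colon X\to Y$ is an $\Fp$-equivalence of stalkwise nilpotent sheaves, then so is $f\cov{m+1}$ for every $m\ge1$.
\end{lem}
\begin{proof}
For a sheaf $G$ with nilpotent stalks, let $tG$ be the subsheaf of sections that are locally of $p$-power order. Its formation commutes with stalks.

Let $F=\fib(f)$, and let $N=\ker\pi_m(f)$, which is the image of $\pi_mF$. By Lemma~\ref{lem:fiber}, the sheaves $\pi_iF$ with $i\ge1$ are uniquely $p$-divisible, and $t\pi_mY$ lies in the image of $\pi_mX$. In particular $N$ is $p$-divisible. By Lemma~\ref{lem:groups}(2), the map $t\pi_mX\to t\pi_mY$ is an epimorphism with Pr\"ufer kernel $tN$. By Lemma~\ref{lem:P}, the map $P(\pi_mX)\to P(\pi_mY)$ is then an epimorphism with kernel $tN$ as well.

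Let $F'$ be the fiber of $f\cov{m+1}$, and compare the long exact sequences of $F'$ and $F$. We find that $F'$ is $m$-connective, that $\pi_iF'=\pi_iF$ for $i>m$, and that $\pi_mF'$ is the preimage of $tN$ in $\pi_mF$. This preimage is closed under $p$-th roots. So $F'$ is connected and all its homotopy sheaves are uniquely $p$-divisible. By \ref{B1} and \ref{B3} its stalks are $\Fp$-acyclic, which proves the claim.
\end{proof}

\begin{thm}\label{thm:sheaf-detect}
A map $f\colon X\to Y$ of stalkwise nilpotent sheaves is an $\Fp$-equivalence if and only if $Q_1(f)$ is an $\Fp$-equivalence and $\varpi_n(f)$ is an isomorphism for all $n\ge2$.
\end{thm}
\begin{proof}
Let $f$ be an $\Fp$-equivalence. By Lemma~\ref{lem:covers}, $\Zt[f\cov n]$ is a $p$-equivalence, so $\varpi_n(f)$ is an isomorphism. Since $f$ and $f\cov2$ are $\Fp$-equivalences, so is $Q_1(f)$, by Lemma~\ref{lem:layers} and Corollary~\ref{cor:anima}(1).

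Conversely, assume the two conditions. For $n\ge2$, Lemma~\ref{lem:layers} shows that $E_n(f)$ is a $p$-equivalence of $1$-connective sheaves of spectra. By Corollary~\ref{cor:anima}(2), $Q_n(f)$ is an $\Fp$-equivalence, and this holds for $n=1$ by assumption. Fix a point of $\X$. Take the stalk of $f\cov n$ at this point, $p$-complete it as a map of anima, and let $\Phi_n$ be the fiber. Lemma~\ref{lem:layers}, \ref{B1} and \ref{B2} give $\Phi_{n+1}\cong\Phi_n$ for all $n\ge1$. By \ref{B2}, $\Phi_n$ is $(n-2)$-connective. Thus $\Phi_1$ is contractible, and the stalk of $f$ is an $\Fp$-equivalence by \ref{B2}.
\end{proof}

\section{Completions of Motivic Spaces}\label{sec:motivic}

\subsection{The Completion Functor}\label{sec:completion}

The maps inverted by a colimit-preserving functor between presentable $\infty$-categories form a strongly saturated class of small generation. So there is a localization that inverts exactly these maps \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}. Applied to $\Sigma^\infty_+(-)\sslash p\colon\Spc\to\SH$, this gives the localization of Theorem~\ref{thm:main}.

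We also need a connected variant. Call a map $f$ of pointed connected sheaves a \emph{$p$-equivalence} if $L_\Aone f$ is one. Equivalently, $f$ is inverted by the colimit-preserving functor $W\mapsto(L_\Aone\Sigma^\infty W)\sslash p$. Let $L$ be the localization of the category of pointed connected sheaves at these maps, and call its local objects \emph{local}. We record four properties.
\begin{itemize}[itemsep=0em]
\item Every $\Fp$-equivalence $f$ is a $p$-equivalence. Indeed, the stalks of $\cofib(\Sigma^\infty f)\sslash p$ are connective and have no integral homology, so they vanish.
\item For $E\in\SH$, the sheaf $\tau_{\ge1}\Loop(\cpl E)$ is local, by adjunction.
\item The base component of a limit of local sheaves is local.
\item A local sheaf $Z$ is a motivic space. Indeed, $Z\to L_\Aone Z$ is a $p$-equivalence of connected sheaves by \ref{M3}, so it has a retraction.
\end{itemize}

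Call a stalkwise nilpotent sheaf $T$ \emph{good} if $LT$ is stalkwise nilpotent and $T\to LT$ is an $\Fp$-equivalence.

\begin{lem}\label{lem:good}
Let $T$ be good, $A$ strictly $\Aone$-invariant and $n\ge2$. Then the fiber $T'$ of any pointed map $T\to K(A,n)$ is good, and
\[
LT'\cong\tau_{\ge1}\fib\bigl(LT\to\Loop(\cpl{(\Sigma^nA)})\bigr).
\]
In particular, truncated nilpotent motivic spaces are good.
\end{lem}
\begin{proof}
Put $E=\Sigma^nA$. The composite $T\to\Loop E\to\Loop(\cpl E)$ extends to a map $\kappa\colon LT\to\Loop(\cpl E)$. Let $I\subset\pi_1(\cpl E)$ be the image of $\pi_1(\kappa)$, and put
\[
E'=\fib\bigl(\tau_{\ge1}(\cpl E)\to\Sigma(\pi_1(\cpl E)/I)\bigr).
\]
Then $\Loop E'$ is the covering of $\tau_{\ge1}\Loop(\cpl E)$ that corresponds to $I$. Lifting to this covering gives a map of fiber sequences of connected sheaves
\begin{center}
\begin{tikzcd}
T'\ar[r]\ar[d]&T\ar[r]\ar[d]&\Loop E\ar[d]\\
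Z\ar[r]&LT\ar[r]&\Loop E'.
\end{tikzcd}
\end{center}
Here $Z=\tau_{\ge1}\fib(\kappa)$, which is local.

We claim that $E\to E'$ is a $p$-equivalence. Since $E$ is $2$-connective, the sheaves $\pi_i(\cpl E)$ with $i\le1$ agree with those of $\cofib(E\to\cpl E)$. So they are uniquely $p$-divisible. The epimorphism $H_1(LT)\to I$ kills the image of $H_1(T)$, because $\pi_1E=0$. Hence $I$ is a quotient of the relative homology sheaf $H_1(LT,T)$, which is $p$-divisible because $T$ is good. It follows that $\pi_1(\cpl E)/I$ is uniquely $p$-divisible. So the cofiber of $E'\to\cpl E$ is $p$-acyclic, and the claim follows.

By \ref{B1} and Corollary~\ref{cor:anima}, $T'\to Z$ is an $\Fp$-equivalence of stalkwise nilpotent sheaves. Thus $Z=LT'$, and $T'$ is good. The last statement follows by induction from \ref{M4}.
\end{proof}

\begin{prop}\label{prop:stalkwise}
A map $f\colon X\to Y$ of pointed nilpotent motivic spaces is a $p$-equivalence if and only if it is an $\Fp$-equivalence.
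\end{prop}
\begin{proof}
One direction was noted above. Let $f$ be a $p$-equivalence and $N\ge1$. The sheaves on the right of the following square are local, so there is a diagonal $h$ that makes both triangles commute:
\begin{center}
\begin{tikzcd}
X\ar[r]\ar[d,"f"']&L\tau_{\le N}X\ar[d]\\
Y\ar[r]\ar[ur,dashed,"h"]&L\tau_{\le N}Y.
\end{tikzcd}
\end{center}
By Lemma~\ref{lem:good}, the horizontal maps induce isomorphisms on the sheaves $H_i(-;\Fp)$ for $i\le N$. In this range $h_*$ is surjective by the upper triangle and injective by the lower one. So $f_*$ is an isomorphism in this range, and $N$ was arbitrary.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-Completed Homotopy Groups}

\begin{lem}\label{lem:invariant}
Let $G$ be the fundamental group of a nilpotent motivic space. Then $P(G)$ is strictly $\Aone$-invariant, and $B\overline G$ is a nilpotent motivic space.
\end{lem}
\begin{proof}
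First let $A$ be any strictly $\Aone$-invariant sheaf. An abelian sheaf $B$ is Pr\"ufer if and only if $B/p=0=B[1/p]$. By \ref{M1}, the endofunctor $\pi_0L_\Aone$ of abelian sheaves preserves colimits, so it preserves Pr\"ufer sheaves. The image of $\pi_0L_\Aone P(A)\to A$ is thus Pr\"ufer, is strictly $\Aone$-invariant, and contains $P(A)$. Hence it equals $P(A)$.

Next, the centralizer of a subsheaf of groups $H$ in a strongly $\Aone$-invariant sheaf $G'$ is strongly $\Aone$-invariant. Indeed, it is $\pi_1$ of the motivic space $\underline{\Map}(BH,BG')$, pointed by the inclusion, so \ref{M2} applies. Let $C$ be the centralizer of $P(G)$ in $G$, and let $A$ be the center of $C$. Then $A$ is abelian and strongly $\Aone$-invariant, hence strictly $\Aone$-invariant. It contains $P(G)$, since $P(G)$ is abelian. So $P(G)=P(A)$ is strictly $\Aone$-invariant.

Finally, let $G=G_0\supset\dots\supset G_c=1$ be a central series with strictly $\Aone$-invariant quotients $A_i=G_i/G_{i+1}$. Put $P_i=P(G)\cap G_i$. Since $P_{i+1}=\ker(P_i\to A_i)$, all $P_i$ are strictly $\Aone$-invariant by induction. The images of the $G_i$ form a central series of $\overline G$ with the strictly $\Aone$-invariant quotients $A_i'=\coker(P_i\to A_i)$. So $B\overline G$ is an iterated fiber of maps to the $K(A_i',2)$, and it is a nilpotent motivic space.
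\end{proof}

\begin{defn}\label{def:motivic}
For a sheaf of groups $G$ put $\Lgr G=\pi_1(LB\overline G)$. If $G$ has nilpotent stalks, put $\LL_1G=\LL_1P(G)$. For any $X\in\Spc_*$ put
\[
\pi_1^p(X)=\pi_1(LQ_1(X)),\qquad
\pi_n^p(X)=\pi_0^p(L_\Aone\varpi_n(X))\in\SH^{p\heartsuit}\quad(n\ge2).
\]
\end{defn}

For abelian $G$ the two meanings of $\LL_1G$ agree, by Corollary~\ref{cor:Li}. The sheaves $\Lgr G$ and $\pi_1^p(X)$ are strongly $\Aone$-invariant by \ref{M2}.

\begin{thm}\label{thm:motivic-ses}
Let $X$ be a pointed nilpotent motivic space. Then $\pi_1^p(X)=\Lgr\pi_1(X)$. For $n\ge2$ we have $\pi_n^p(X)\cong\varpi_n(X)$, and there is a natural short exact sequence in $\SH^{p\heartsuit}$
\[
0\to\LL_0\pi_n(X)\to\pi_n^p(X)\to\LL_1\pi_{n-1}(X)\to0.
\]
\end{thm}
\begin{proof}
The first claim holds by definition. By \ref{M2} and Lemmas~\ref{lem:exact} and~\ref{lem:invariant}, the outer terms in Theorem~\ref{thm:sheaf-ses} lie in $\SH^{p\heartsuit}$. Hence so does their extension $\varpi_n(X)$, and $\pi_0^pL_\Aone$ leaves it unchanged.
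\end{proof}

\begin{lem}\label{lem:degree-one}
Let $G$ be the fundamental group of a nilpotent motivic space. Then $LB\overline G\cong B\Lgr G$, and $B\overline G\to B\Lgr G$ is an $\Fp$-equivalence. If $G$ is abelian, then $\Lgr G\cong\pi_0(\LL_0G)$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:good} and~\ref{lem:invariant}, $B\overline G$ is good. Put $Z=LB\overline G$. By Lemma~\ref{lem:P} we have $(B\overline G)\cov2=*$, so $*\to Z\cov2$ is an $\Fp$-equivalence by Lemma~\ref{lem:covers}. As $Z$ is local, the map $Z\cov2\to Z$ is null. This map is an isomorphism on $\pi_i$ for $i\ge2$. So $Z$ is $1$-truncated, which proves the first two claims.

Let $G$ be abelian. Then $\LL_0G=\cpl{(\overline G)}$ lies in $\SH_{\le0}$. Its negative homotopy sheaves agree with those of the $p$-acyclic object $\cofib(\overline G\to\LL_0G)$. So $\overline G\to\pi_0(\LL_0G)$ is a $p$-equivalence in $\SH$. By Corollary~\ref{cor:anima}(2), the map
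\[
B\overline G\to B\pi_0(\LL_0G)=\tau_{\ge1}\Loop\Sigma\LL_0G
\]
is an $\Fp$-equivalence. Its target is local, so it is $LB\overline G$.
\end{proof}

\begin{thm}\label{thm:motivic-detect}
A map $f$ of pointed nilpotent motivic spaces is a $p$-equivalence if and only if $\pi_n^p(f)$ is an isomorphism for all $n\ge1$.
\end{thm}
\begin{proof}
If $Q_1(f)$ is an $\Fp$-equivalence, then $L$ inverts it, so $\pi_1^p(f)$ is an isomorphism. The converse holds by Lemma~\ref{lem:degree-one}. For $n\ge2$ we have $\pi_n^p(f)=\varpi_n(f)$ by Theorem~\ref{thm:motivic-ses}. Now combine Proposition~\ref{prop:stalkwise} with Theorem~\ref{thm:sheaf-detect}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Complements}

On pointed connected motivic spaces, $L$ is the completion that \cite{Mat} denotes by $L^p_{\Aone,\ge1}$. The next result recovers the statement of \cite[Theorem 1.6]{Mat} about this completion. Its convergence argument is that of \cite[Theorem 3.27]{Mat}.

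\begin{prop}\label{prop:completion}
Every pointed nilpotent motivic space $X$ is good, and $\pi_n^p(X)\cong\pi_n^p(LX)$ for all $n\ge1$. So the middle term in Theorem~\ref{thm:motivic-ses} may be replaced by $\pi_n^p(LX)$.
\end{prop}
\begin{proof}
Take $(X_j)$ as in \ref{M4}. Put $Z=\lim_jLX_j$, the limit in pointed sheaves, and $K_j=\Loop(\cpl{(\Sigma^{n_j}A_j)})$. Fix $d$, and let $U$ range over the smooth schemes of dimension at most $d$. They have Nisnevich cohomological dimension at most $d$ \cite[\S3, Proposition 1.8]{MV}. By the Milnor sequence, $K_j(U)$ is $(n_j-d-1)$-connective.

For large $j$, the fiber of $LX_j\to K_j$ therefore has connected stalks at all points of all such $U$. Lemma~\ref{lem:good} then gives
\[
(LX_{j+1})(U)=\fib\bigl((LX_j)(U)\to K_j(U)\bigr).
\]
By the Milnor sequence again, the connectivity of $Z(U)\to(LX_j)(U)$ tends to infinity with $j$, uniformly in $U$. So the connectivity of each stalk of $Z\to LX_j$ tends to infinity, as does that of $X\to X_j$. Since all $X_j$ are good, $Z$ is stalkwise nilpotent and $X\to Z$ is an $\Fp$-equivalence. As $Z$ is local, $Z=LX$. Now apply Theorem~\ref{thm:sheaf-detect} to $X\to LX$.
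\end{proof}

We end by comparing the two constructions. This is the only proof in which we quote results of \cite{Mat}.

\begin{prop}\label{prop:comparison}
On pointed nilpotent motivic spaces, the functors $\pi_n^p$, $n\ge1$, are naturally isomorphic to those of \cite[Definition 5.44]{Mat}.
\end{prop}
\begin{proof}
Let $\nu^*\dashv\nu_*$ be the adjunction between Zariski and pro-Zariski sheaves. Put $\rho=\cpl{(\nu^*-)}$, on motivic spaces and on $\SH$. For nilpotent $X$, Mattis's group is $\nu_*\pi_n\rho(X)$, followed by Nisnevich sheafification if $n=1$ \cite[Theorem 5.49]{Mat}. We use the following facts from \cite{Mat}.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item Pro-Zariski homotopy sheaves and completions are computed on sections over weakly contractible schemes (Section 4.2). A connected motivic space has the same Zariski and Nisnevich homotopy sheaves (Section 5.1).
\item The functor $\rho$ sends $\SH^{p\heartsuit}$ into the standard heart (Lemmas 4.24 and 5.42, Corollary 4.49).
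\item We have $\nu_*\rho(E)\cong\cpl E$ for $E\in\SH$, and $\tau_{\ge1}\nu_*\rho(X)\cong LX$ for nilpotent $X$ (Lemmas 4.30 and 4.34, Theorem 5.34).
\end{enumerate}
By (a) and \ref{B1}, $\rho$ preserves fiber sequences of nilpotent motivic spaces. The sequences of Lemma~\ref{lem:layers} are of this kind, by Lemma~\ref{lem:invariant}. For $n\ge2$, (a) and (b) give
\[
\rho(Q_n(X))\cong\Loop\rho(E_n(X))\cong K(\rho(\pi_n^pX),n).
\]

We check that $\rho(Q_1(X))$ is $1$-truncated. The quotients $A_1,A_2,\dots$ of the upper central series of $H=\overline{\pi_1X}$ are strictly $\Aone$-invariant \cite[Proposition 3.1.22]{AFH}. We have $P(A_1)=0$, and commutators embed $A_{i+1}$ into $\underline{\Hom}(H^{\mathrm{ab}},A_i)$. Tensoring with $H^{\mathrm{ab}}$ preserves Pr\"ufer sheaves, so $P(A_i)=0$ for all $i$ by induction. By Corollary~\ref{cor:Li} and (b), each $\rho(BA_i)$ is $1$-truncated. Hence so is $\rho(BH)$.

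The connectivity of $\rho(X\cov n)$ tends to infinity by (a) and \ref{B2}. So $(\rho(X\cov n))_n$ is the Whitehead tower of $\rho(X)$, and $\pi_n\rho(X)\cong\pi_n\rho(Q_n(X))$. Now apply $\nu_*$ and use (c).
\end{proof}

In both constructions, $\pi_1^p(BG)$ and $\pi_2^p(BG)$ are the two derived completions of a nilpotent $G$. So these agree as well.

\appendix
\section{Background Material}\label{sec:appendix}

The statements in this appendix are classical in substance. We prove those that we do not quote.

\subsection{Nilpotent Groups}

A group is \emph{$p$-divisible} if $x\mapsto x^p$ is surjective, and \emph{uniquely $p$-divisible} if this map is bijective. In a nilpotent group $G$ the elements of $p$-power order form a normal subgroup $tG$, and $x\mapsto x^p$ is injective on $G/tG$ \cite[Chapter I]{HMR}.

\begin{lem}\label{lem:groups}
Let $G$ be a nilpotent group.
\begin{enumerate}[label=(\arabic*),itemsep=0em]
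\item Every $p$-divisible subgroup of $tG$ is central in $tG$. A subgroup of $G$ generated by Pr\"ufer subgroups is Pr\"ufer. If $G$ is an extension of Pr\"ufer groups, then $G$ is Pr\"ufer.
\item If $N\subset G$ is normal and $p$-divisible, then $tG\to t(G/N)$ is surjective, and its kernel $tN$ is Pr\"ufer.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A bimultiplicative pairing of a $p$-divisible group with a $p$-power torsion group is trivial. Let $B\subset tG$ be $p$-divisible, and let $(\gamma_i)$ be the lower central series of $tG$. We have $[B,tG]\subset\gamma_2$. If $[B,tG]\subset\gamma_i$, then the commutator $B\times tG\to\gamma_i/\gamma_{i+1}$ is such a pairing, so $[B,tG]\subset\gamma_{i+1}$. Thus $B$ is central in $tG$, and the second claim follows. If $N$ and $G/N$ are Pr\"ufer, then $G=tG$ and $N$ is central. The commutator pairing $G/N\times G/N\to N$ is trivial. So $G$ is abelian, and hence Pr\"ufer.

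(2) The group $tN$ is $p$-divisible, so it is Pr\"ufer by (1). Let $x\in G$ with $x^{p^r}\in N$. Choose $y\in N$ with $y^{p^r}=x^{p^r}$. Then $x$ and $y$ agree in $G/tG$, so $xy^{-1}\in tG$ lifts the class of $x$.
\end{proof}

\subsection{Completions of Anima}\label{sec:anima}

Here $\cpl X$ denotes the Bousfield--Kan $\Fp$-completion of a pointed connected anima $X$. We quote three results from \cite{BK}.
\begin{enumerate}[label=(B\arabic*),itemsep=0em]
\item\label{B1} Let $F\to X\to Y$ be a fiber sequence of pointed connected anima, with $X$ and $Y$ nilpotent. Then $F$ is nilpotent, and $\cpl F\to\cpl X\to\cpl Y$ is a fiber sequence (II.4.4--4.8).
\item\label{B2} A map $f$ is an $\Fp$-equivalence if and only if $\cpl f$ is an equivalence. Completion preserves $n$-connective anima (I.5.5 and I.6.1).
\item\label{B3} A nilpotent anima has uniquely $p$-divisible homotopy groups if and only if its reduced integral homology is uniquely $p$-divisible, that is, if and only if it is $\Fp$-acyclic (V.3).
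\end{enumerate}

\begin{cor}\label{cor:anima}
\leavevmode
\begin{enumerate}[label=(\arabic*),itemsep=0em]
\item Consider a map between two fiber sequences as in \ref{B1}. If two of its three components are $\Fp$-equivalences, then so is the third.
\item If $g\colon E\to E'$ is a $p$-equivalence of $1$-connective spectra, then $\Loop g$ is an $\Fp$-equivalence.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from \ref{B1}, \ref{B2} and the five lemma. For (2), the base of the fiber sequence $\Loop E\to\Loop E'\to\Loop\cofib(g)$ is $\Fp$-acyclic by \ref{B3}. Now apply \ref{B1} and \ref{B2}.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $f\colon X\to Y$ be an $\Fp$-equivalence of pointed nilpotent anima, with fiber $F$. For every $m\ge1$, the group $\pi_mF$ is uniquely $p$-divisible, and $t\pi_mY$ lies in the image of $\pi_mX$.
\end{lem}
\begin{proof}
Let $H$ be the image of $\pi_1X$ in $G=\pi_1Y$. Put $G_1=G$ and $G_{i+1}=H\cdot[G_i,G_i]$. By induction $H\subset G_i\subset H\cdot\gamma_i$, where $(\gamma_i)$ is the lower central series of $G$. So $G_c=H$ for some $c$. Let $Y_i$ be the covering of $Y$ with fundamental group $G_i$. It is nilpotent, and $f$ lifts to it.

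Suppose that $X\to Y_i$ is an $\Fp$-equivalence, as is the case for $i=1$. Then $G_i/G_{i+1}\cong H_1(Y_i,X;\Z)$ is uniquely $p$-divisible. By \ref{B3}, the base of the fiber sequence $Y_{i+1}\to Y_i\to B(G_i/G_{i+1})$ is $\Fp$-acyclic. By \ref{B1} and \ref{B2}, $Y_{i+1}\to Y_i$ is an $\Fp$-equivalence, and hence so is $X\to Y_{i+1}$.

By induction no $G_i/G_{i+1}$ has $p$-torsion, so $tG\subset H$. Moreover, $X\to Y_c$ is an $\Fp$-equivalence with the connected fiber $\tau_{\ge1}F$. By \ref{B1}--\ref{B3}, the homotopy groups of this fiber are uniquely $p$-divisible. Finally, for $m\ge2$ the boundary map $\pi_mY\to\pi_{m-1}F$ kills $t\pi_mY$, since its target has no $p$-torsion.
\end{proof}

\end{document}
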